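# From smooth potentials to hard spheres beyond the Lyapunov time, and an H-theorem at arbitrary density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $N$ Newtonian particles interacting through a steep repulsive potential, such as the untruncated inverse power $(\varepsilon/|x|)^s$, have asymptotically the same trajectory statistics as $N$ hard spheres, up to times of order $s^c$. The constant $c>0$ is independent of $N$ and of the density, and $N$ may grow like a power of $s$. Comparing trajectories with the same initial datum only reaches times of order $\log s$.

The same argument gives an H-theorem for deterministic hard spheres. Gibbs' coarse-grained entropy, averaged over a range of small cell sizes, is nondecreasing up to a small error, for exponentially long times and without any assumption of chaos or mixing.

Both results follow from a shadowing map which almost preserves the initial law. Its construction uses the convexity of the spheres, but no lower bound on Lyapunov exponents.

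# Part I. Introduction

## 1. The hard-sphere limit

We consider $N\ge2$ particles of unit mass in the torus $\mathbf T^d=\mathbf R^d/\mathbf Z^d$, $d\geq2$, with interaction length $0<\varepsilon\le 1/8$. Configurations are written $Z=(X,V)\in\mathbf T^{dN}\times\mathbf R^{dN}$, and $|\cdot|$ is the Euclidean norm. No scaling relation between $N$ and $\varepsilon$ is imposed.

### 1.1. The two dynamics

• **Hard spheres** move freely in
$$\mathcal D_N=\{Z:\ |x_i-x_j|>\varepsilon\text{ for all }i\ne j\}$$
and are reflected elastically at its boundary. By Alexander's theorem [1], this defines for almost all data a global flow $\Psi_t$, which preserves $|V|$ and the Lebesgue measure. We extend $\Psi_t$ by the identity outside $\mathcal D_N$.

• **Smooth interactions** are described by the flow $\Psi^s_t$ of
$$\dot x_i=v_i,\qquad \dot v_i=-\sum_{j\ne i}\nabla\Phi_s(x_i-x_j),\tag{1.1}$$
where $s$ is a large steepness parameter.

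**Assumption 1.1.** The potential $\Phi_s$ is even and smooth on $\mathbf T^d\setminus\{0\}$. At the origin it is either smooth or tends to $+\infty$. There are a constant $C$ and a function $g\in C^\infty([1/2,2])$, both independent of $s$ and $\varepsilon$, with $g(1)=0$ and $g'>0$, such that $\varphi_s(x):=e^{-s g(|x|/\varepsilon)}$ satisfies
$$\|\Phi_s-\varphi_s\|_{C^3(\varepsilon/2\le|x|\le2\varepsilon)}+\|\Phi_s\|_{C^3(|x|\ge2\varepsilon)}\le C\varepsilon^{-3}e^{-s/C}.$$

The main example is the inverse power law
$$\Phi_s(x)=\sum_{k\in\mathbf Z^d}\Big(\frac{\varepsilon}{|x+k|}\Big)^s,$$
for which $g=\log$. The periodized exponential and Gaussian potentials correspond to $g(r)=r-1$ and $g(r)=r^2-1$. All three have infinite range.

### 1.2. Admissible initial data

Let $F_0$ be a symmetric probability density on $\mathcal D_N$. We denote by $f^{(j)}(t)$ the marginal of order $j$ of its hard-sphere evolution $F_0\circ\Psi_{-t}$.

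**Definition 1.2.** Let $K\ge1$. We say that $F_0$ is *$K$-admissible on $[0,T]$* if
$$F_0(X,V')\ge e^{-K(1+|V|)|V'-V|}F_0(X,V)\qquad\text{whenever }|V'-V|\le1,\tag{1.2}$$
and if, for $0\le t\le T$ and $j\le\min(4,N)$,
$$f^{(j)}(t,z_1,\dots,z_j)\le K e^{-(|v_1|^2+\dots+|v_j|^2)/K}.\tag{1.3}$$

In the following examples, (1.3) holds for all times by comparison with an invariant density.

(a) *Equilibrium.* Let $\mathcal Z_N$ be the volume of the set of allowed positions. The Gibbs measure at unit temperature is admissible with $K=C\mathcal Z_{N-4}/\mathcal Z_N$, where $\mathcal Z_j=1$ for $j\le1$. If $N\operatorname{vol}(B_\varepsilon)\le1/2$, this ratio is at most $16$.

Higher densities are covered too. Suppose that $n$ balls of diameter $(1+a)\varepsilon$ can be packed, with $a>0$ and $n\varepsilon^d$ fixed. Then
$$\mathcal Z_n\ge n!\operatorname{vol}(B_{a\varepsilon/2})^n\ge e^{-Cn}.$$
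Since $\mathcal Z_N$ decreases with $N$, the ratio is at most $n$ for all but $O(n/\log n)$ values of $N\le n$.

(b) *Perturbations of equilibrium.* Multiply the Gibbs density by a symmetric factor $0<\varrho\le K'$ with $|\nabla_V\log\varrho|\le K'(1+|V|)$. The constant $K$ is then multiplied by at most $CK'$.

(c) *Macroscopic states out of equilibrium.* Take the conditioned data of kinetic theory,
$$F_0\propto\mathbf 1_{\mathcal D_N}f_0^{\otimes N},$$
where $f_0$ is a probability density bounded by a multiple of a Maxwellian. Assume $|\nabla_v\log f_0|\le C(1+|v|)$ and $N\operatorname{vol}(B_\varepsilon)\|f_0\|_{L^\infty_xL^1_v}\le1/2$. Then $F_0$ is bounded by $e^{CN}$ times an invariant Maxwellian density, so it is admissible with $K=e^{CN}$.

### 1.3. Coarse-grained entropy

Let $1/r$ be an integer, and divide phase space into cubes $Q$ of side $r$. For a random configuration $Z$, Gibbs' coarse-grained entropy is
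$$-\sum_Q\mathbf P(Z\in Q)\log\frac{\mathbf P(Z\in Q)}{|Q|}.$$
We denote by $S_r(Z)$ its average over all translations of the grid.

Let $U$ be uniform on $[0,1]^{2dN}$ and independent of $Z$. The density of $Z+rU$ at a point is the average of the law of $Z$ over a cube. Therefore
$$S_r(Z)=\mathsf h(Z+rU)\ge\mathsf h(Z),\tag{1.4}$$
where $\mathsf h$ is the differential entropy. We write $S_r(t)$ for $S_r(\Psi_tZ_0)$ when $Z_0$ has law $F_0$.

By Liouville's theorem, $S_r(t)\ge\mathsf h(Z_0)$. This gives no comparison between two positive times.

## 2. Main results

### 2.1. Statements

Throughout, $T$ and $1/\delta$ are positive integers, $F_0$ is $K$-admissible on $[0,T]$, and $M$ is an integer such that
$$M\ge\max\{N,\,K,\,T,\,1/\varepsilon,\,1/\delta\}.$$

**Theorem 1 (Hard-sphere limit on polynomial time scales).** *Under Assumption 1.1 there is a constant $C$, depending only on $d$ and on the family of potentials, with the following property. If $s\ge M^C$, there are random configurations $Z_0$ and $Z_0'$, both of law $F_0$, such that the trajectories*
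$$(X,V)(t)=\Psi_tZ_0,\qquad (X',V')(t)=\Psi^s_tZ_0'$$
*satisfy, with probability at least $1-\delta$,*
$$\sup_{0\le t\le T}|X'(t)-X(t)|\le\delta,\qquad \operatorname{Leb}\big\{t\le T:\ |V'(t)-V(t)|>\delta\big\}\le\delta.$$

**Remark 2.1.** If $N$, $K$ and $1/\varepsilon$ are at most $s^{c}$, with $c$ small, one may take $T=1/\delta=\lfloor s^c\rfloor$. Every functional of the path $X(\cdot)$ on $[0,T]$ which is bounded by $1$ and $1$-Lipschitz then has the same expectation for both dynamics, up to $O(s^{-c})$. Example (a) shows that this covers fixed packing fractions, as well as the Boltzmann–Grad scaling.

The second result concerns hard spheres alone. Set
$$\Theta=\frac1{dN}\int|V|^2F_0,\qquad \Delta=1+\frac{dN}2\log(2\pi e\Theta)+\int F_0\log F_0 .$$
Up to the additive constant $1$, this is the relative entropy of $F_0$ with respect to the ideal gas of the same energy. In example (c) it is $O(N)$.

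**Theorem 2 (H-theorem).** *There is an integer $C$, depending only on $d$, such that the following holds with $r_j=M^{-Cj}$. For all $t_1<t_2$ in $[0,T]\cap\delta\mathbf Z$ and all $1\le j\le M$,*
$$S_{r_j}(t_2)\ge S_{r_{j+1}}(t_1)-\delta.\tag{2.1}$$
*Consequently, for $J\le M$, the entropy $\mathbf S(t)=\frac1J\sum_{j=1}^JS_{r_j}(t)$ satisfies*
$$\mathbf S(t_2)\ge\mathbf S(t_1)-\delta-\frac\Delta J.\tag{2.2}$$

**Remark 2.2.** The cells do not depend on time and are not adapted to the dynamics. For the data of example (c), one may take $T=\lfloor e^{N}\rfloor$ and $J$ of order $N/\delta$. The error in (2.2) is then $O(\delta)$ for the *total* entropy, and the logarithms of the cell sizes are only polynomial in $N$.

**Remark 2.3.** The arrow of time comes from (1.2). If all velocities are reversed at time $t$, the entropy $\mathbf S$ returns to its initial value at time $2t$. Theorem 2 says that such an echo cannot occur spontaneously from admissible data before time $T$.

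### 2.2. Background and references

Gallagher, Saint-Raymond and Texier [9] treat hard spheres and short-range potentials in parallel. They point out that the first model should be a limit of the second, and that they know of no theorem to this effect. Wilkinson [19] answered their question for two particles. In the setting of billiards, Rapoport, Rom-Kedar and Turaev [15] proved $C^r$ convergence on bounded time intervals, along orbits with finitely many regular reflections.

Each collision amplifies errors, so iterating such estimates stops at times of order $\log s$. Nor can one appeal to hyperbolicity of the smooth flow: Turaev and Rom-Kedar [18] showed that softening a dispersing billiard can create elliptic islands.

For planar dispersing billiards, perturbations can be compared in law over long times using uniform hyperbolicity; see Chernov and Dolgopyat [3] and Demers and Zhang [6]. Comparable estimates, uniform in $N$, are not available for the gas. The conclusion of Theorem 1 is what Tupper [17] calls weak shadowing, a property he proposed in order to explain the reliability of molecular dynamics.

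Whether coarse-grained entropy increases is a question going back to Gibbs and the Ehrenfests. Misra, Prigogine and Courbage [13] and Goldstein and Penrose [10] constructed monotone entropies for Kolmogorov systems, using coarse-grainings adapted to the dynamics. De Roeck, Maes and Netočný [5] deduce monotonicity from the assumption that the macroscopic evolution is autonomous. At low density, an H-theorem follows from the validity of the Boltzmann equation. This was proved by Lanford [11] for short times, and on the lifespan of regular solutions by Deng, Hani and Ma [7]; see [8, 14] for potentials.

Two ingredients of our proof are classical. The first is the monotone quadratic form of semi-dispersing billiards [16, 12], the infinitesimal version of the convexity used by Burago, Ferleger and Kononenko [2]. The second is finite-time shadowing by inversion of a linearized difference operator, as in Chow and Palmer [4]. Behind our Jacobian estimate lies the idea of absolute continuity, due to Anosov and Sinai.

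### 2.3. New contributions

We replace the initial value problem by a **two-point problem**, in which the positions at times $0$ and $T$ are prescribed. The monotone form bounds its linearization by a power of $M$, however the Lyapunov exponents behave.

The same linearized operator controls the **Jacobian of the shadowing map**. This turns shadowing of single orbits into a comparison of laws. Since the initial positions are not moved, no regularity of $F_0$ in $X$ is required.

These results fall short of the two main problems left by [9]. We do not extend the time of validity of the Boltzmann equation, and we do not derive it for a fixed long-range potential. Section 8 describes the limitations.

Part II proves the shadowing statement, and Part III shows that steep potentials fall within its scope. Part IV concludes.

# Part II. The case of hard spheres

From now on $C$ denotes constants depending only on $d$ and, in the arguments involving $\Phi_s$, on the family of potentials. Since $M\ge8$, we may replace $M$ by a fixed power of itself, and so assume that it exceeds any such constant. A map is called *tame* if its derivatives of orders one and two are bounded by $M^C$.

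## 3. Elimination of pathological configurations

### 3.1. Good configurations

Let $b=2d+6$. We set
$$W=M^3,\qquad\theta=M^{-b-20},\qquad \tfrac12\theta^2M^{-12}\le h\le\theta^2M^{-12},\qquad\gamma=\theta h,$$
with $h$ chosen so that $\delta/h$ is an integer. The number of time steps is $n=T/h\le M^C$.

For a pair of nearby particles we write
$$y=x_i-x_j,\qquad w=v_i-v_j,\qquad r=|y|,\qquad\omega=y/r,\qquad p=w\cdot\omega.$$
The pair is *close* if $r\le\varepsilon+4Wh$.

**Definition 3.1.** The set $\mathcal G$ of *good configurations* consists of those $Z\in\mathcal D_N$ such that:

1. $|V|<W$;
2. at most one pair is close, and for this pair $|p|>\theta$;
3. all mutual distances exceed $\varepsilon+\gamma$, both in $Z$ and in $\Psi_hZ$.

Let us describe one step starting from $Z\in\mathcal G$. Relative speeds are at most $2W$, so pairs which are not close stay at distance at least $\varepsilon+2Wh$. For the close pair, free flight gives
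$$0\le\dot p\le|w|^2/r\le2M^7,$$
and a collision changes $p$ into $-p$. Hence $|p|\ge\theta/2$ during the whole step, and there are two cases.

- The distance $r$ is monotone. It then stays above $\varepsilon+\gamma$.
- There is exactly one collision. It occurs at a time $\tau\in[\kappa,h-\kappa]$, where $\kappa:=\gamma/(2W)$.

In the second case $\tau$ is a simple root of a quadratic equation, at which the derivative is at least $\varepsilon\theta$ in absolute value. It follows that $\mathcal G$ is open, and that there is $\rho=M^{-C}$ such that $\Psi_h$ is smooth and tame on the ball $B(Z,2\rho)$ for every $Z\in\mathcal G$. Decreasing $\rho$, we may assume that the orbits issued from this ball obey the same description, with $\gamma$ and $\theta$ halved.

Write $Z_k=\Psi_{kh}Z_0$, and define the open set
$$\mathcal O=\{Z_0:\ Z_k\in\mathcal G\text{ for }0\le k<n\}.$$

**Lemma 3.2.** *If $Z_0$ has law $F_0$, then $\mathbf P(Z_0\notin\mathcal O)\le2M^{-15}$. Moreover, for each $k\le n$, the probability that $Z_k$ contains a close pair is at most $M^bWh$.*

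*Proof.* The quantity $|V|$ is conserved. By (1.3),
$$\mathbf P(|V|\ge W)\le NK\int_{|v|^2\ge M^5}e^{-|v|^2/K}dv\le M^{-15}.$$

A shell $\varepsilon<r\le\varepsilon+a$ has volume at most $Ca$. There are at most $N^4$ choices of particles, and each Gaussian integral in (1.3) is at most $CK^{d/2}$. At any fixed time we therefore have:

- some pair is within distance $\varepsilon+\gamma$ with probability at most $M^b\gamma$;
- some pair is close with probability at most $M^bWh$;
- two distinct pairs are close with probability at most $M^b(Wh)^2$;
- some close pair has $|p|\le\theta$ with probability at most $M^bWh\theta$.

We sum the first, third and fourth bounds over the $n+1\le2M/h$ times $kh$. The result is at most
$$2M^{b+1}(\gamma/h+W^2h+W\theta)\le M^{-15}.\qquad\square$$

### 3.2. A monotone quadratic form

Tangent vectors are written $\zeta=(\xi,\eta)$, where $\xi$ is the variation of $X$ and $\eta$ that of $V$. We set $\mathcal Q(\zeta)=\xi\cdot\eta$.

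**Lemma 3.3.** *Let $Z\in\mathcal G$ and $\zeta^+=(\xi^+,\eta^+)=D\Psi_h(Z)\zeta$. Then*
$$|\xi^+|\le|\xi|+h(|\eta|+|\eta^+|),\qquad \mathcal Q(\zeta^+)-\mathcal Q(\zeta)\ge\kappa(|\eta|^2+|\eta^+|^2).$$

*Proof.* A free flight of duration $t$ sends $(\xi,\eta)$ to $(\xi+t\eta,\eta)$, and increases $\mathcal Q$ by $t|\eta|^2$. This proves the lemma when there is no collision. Otherwise both flights last at least $\kappa$. It is then enough to check that the collision preserves $|\xi|$ and does not decrease $\mathcal Q$.

Let $\nu\in\mathbf R^{dN}$ be the inward unit normal at the collision. Its components are $\omega/\sqrt2$ and $-\omega/\sqrt2$ in the slots $i$ and $j$, and zero elsewhere. Let $V$ be the incoming velocity, so that $V\cdot\nu<0$, and let $(\xi,\eta)$ be the incoming variation.

The collision point and the normal vary respectively by
$$\bar\xi=\xi-\frac{\xi\cdot\nu}{V\cdot\nu}V\qquad\text{and}\qquad\nu',$$
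where
$$\nu'\cdot\nu=0,\qquad\nu'\cdot\bar\xi=\frac{|\bar\xi_i-\bar\xi_j|^2}{\sqrt2\,\varepsilon}\ge0.$$
Let $R$ be the reflection in $\nu^\perp$. Differentiating the collision law gives the outgoing variation
$$\xi^{\rm out}=R\xi,\qquad\eta^{\rm out}=R\eta-2(V\cdot\nu')\nu-2(V\cdot\nu)\nu'.$$
Thus $|\xi^{\rm out}|=|\xi|$, and
$$\xi^{\rm out}\cdot\eta^{\rm out}=\xi\cdot\eta-2(V\cdot\nu)\,\nu'\cdot\bar\xi\ge\xi\cdot\eta.\qquad\square$$

## 4. Shadowing in law

### 4.1. The linearized two-point problem

Fix $Z_0\in\mathcal O$ and set $A_k=D\Psi_h(Z_k)$. We introduce the square matrix $\mathcal L$, of size $2dN(n+1)$, defined by
$$\mathcal L(\zeta_0,\dots,\zeta_n)=\big(\xi_0,\ (\zeta_{k+1}-A_k\zeta_k)_{0\le k<n},\ \xi_n\big).$$
The product $A_{n-1}\cdots A_0$ may be exponentially large in $T$. The inverse of $\mathcal L$ is not.

**Lemma 4.1.** *The matrix $\mathcal L$ is invertible, and $\|\mathcal L^{-1}\|\le M^C$.*

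*Proof.* Write $\zeta_k^+=A_k\zeta_k$ and $e_k=\zeta_{k+1}-\zeta_k^+$, and set
$$E=|\xi_0|+|\xi_n|+\sum_{k<n}|e_k|,\qquad Y^2=\sum_{k<n}(|\eta_k|^2+|\eta_k^+|^2).$$
The first inequality of Lemma 3.3 gives, by induction,
$$|\xi_k|,\ |\xi_k^+|\le E+nY.\tag{4.1}$$
We also have $|\eta_n|\le Y+E$.

We now sum the second inequality of Lemma 3.3 over $k$, and use $\zeta_{k+1}=\zeta_k^++e_k$:
$$\begin{aligned}\kappa Y^2&\le\mathcal Q(\zeta_n)-\mathcal Q(\zeta_0)+\sum_{k<n}\big|\mathcal Q(\zeta_k^++e_k)-\mathcal Q(\zeta_k^+)\big|\\
&\le|\xi_n||\eta_n|+|\xi_0||\eta_0|+\sum_{k<n}|e_k|\big(|\xi_k^+|+|\eta_k^+|+|e_k|\big)\\
&\le(n+2)EY+3E^2.\end{aligned}$$
Hence $Y\le(n+5)E/\kappa$. Together with (4.1), this bounds every component of $(\zeta_0,\dots,\zeta_n)$ by $M^CE$. $\square$

### 4.2. The shadowing map

Let $\Psi'_0,\dots,\Psi'_{n-1}$ be measurable maps of phase space. We call them a *$\sigma$-perturbation* if, for every $Z\in\mathcal G$, each of them is $C^1$ on $B(Z,\rho)$ and
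$$\|\Psi'_k-\Psi_h\|_{C^1(B(Z,\rho))}\le\sigma.$$
Nothing is assumed elsewhere. Perturbed orbits are defined by $Z'_{k+1}=\Psi'_k(Z'_k)$.

**Proposition 4.2.** *There is $C_1=C_1(d)$ with the following property. For any $\sigma$-perturbation with $\sigma\le M^{-C_1}$, there are random configurations $Z_0$ and $Z_0'$, both of law $F_0$, such that with probability at least $1-M^{-14}$,*
$$Z_0\in\mathcal O\qquad\text{and}\qquad\max_{k\le n}|Z'_k-Z_k|\le M^{C_1}\sigma.$$

*Proof.* We construct a map $\Gamma$ on $\mathcal O$ which sends each datum to a shadowing datum. We then show that it almost preserves $F_0$.

*First step: construction.* Fix $Z_0\in\mathcal O$. For small $\boldsymbol\zeta=(\zeta_0,\dots,\zeta_n)$, define
$$\mathcal F'(\boldsymbol\zeta)=\Big(\xi_0,\ \big(Z_{k+1}+\zeta_{k+1}-\Psi'_k(Z_k+\zeta_k)\big)_{k<n},\ \xi_n\Big),$$
and let $\mathcal F$ be the same map with $\Psi_h$ in place of $\Psi_k'$. The zeros of $\mathcal F'$ are the perturbed orbits which have the same initial and final positions as $(Z_k)$.

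Since $\Psi_h$ is tame,
$$|\mathcal F'(0)|\le\sqrt n\,\sigma,\qquad\|D\mathcal F'(\boldsymbol\zeta)-\mathcal L\|\le\sigma+M^C|\boldsymbol\zeta|.$$
By Lemma 4.1, there is $\rho'=M^{-C}<\rho$ such that, for $C_1$ large, the map
$$\boldsymbol\zeta\mapsto\boldsymbol\zeta-\mathcal L^{-1}\mathcal F'(\boldsymbol\zeta)$$
is a $\frac12$-contraction of the closed ball of radius $\rho'$. Thus $\mathcal F'$ has a unique zero in this ball. It satisfies
$$|\boldsymbol\zeta|\le M^C\sigma,\qquad\big\|\mathcal L^{-1}D\mathcal F'(\boldsymbol\zeta)-I\big\|\le M^C\sigma.\tag{4.2}$$
For the same reason, $0$ is the only zero of $\mathcal F$ in the ball.

We set $\Gamma(Z_0)=Z_0+\zeta_0$. This map leaves the positions unchanged, and it is $C^1$ by the implicit function theorem.

*Second step: injectivity.* Suppose that $\Gamma(Z_0)=\Gamma(\tilde Z_0)$. The two hard-sphere orbits then stay within $M^C\sigma$ of the same perturbed orbit, and they have the same initial and final positions. Their difference is therefore a zero of $\mathcal F$ in the ball of radius $\rho'$. Hence $\tilde Z_0=Z_0$.

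*Third step: the Jacobian.* Let $P(Z_0)=(X_0,X_n)$, and let $P'$ be the corresponding map for perturbed orbits. By construction,
$$P'\circ\Gamma=P.$$
The change of variables
$$(\zeta_0,\dots,\zeta_n)\mapsto\big(\zeta_0,(\zeta_{k+1}-A_k\zeta_k)_{k<n}\big)$$
is triangular with determinant one. In the new variables $\mathcal L$ is block triangular, up to the order of its rows, with diagonal blocks $DP(Z_0)$ and the identity. The same applies to $D\mathcal F'(\boldsymbol\zeta)$. Therefore
$$|\det\mathcal L|=|\det DP(Z_0)|,\qquad|\det D\mathcal F'(\boldsymbol\zeta)|=|\det DP'(\Gamma Z_0)|.$$

Both determinants may be enormous, but only their ratio matters. By (4.2),
$$|\det D\Gamma(Z_0)|=\big|\det\big(\mathcal L^{-1}D\mathcal F'(\boldsymbol\zeta)\big)\big|^{-1}\ge(1+M^C\sigma)^{-2dN(n+1)}.$$
Moreover (1.2) gives $F_0(\Gamma Z_0)\ge e^{-M^C\sigma}F_0(Z_0)$. For $C_1$ large we obtain
$$F_0(\Gamma Z_0)\,|\det D\Gamma(Z_0)|\ge(1-M^{-15})F_0(Z_0)\qquad\text{on }\mathcal O.\tag{4.3}$$

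*Fourth step: the coupling.* Since $\Gamma$ is injective, (4.3) and the change of variables formula show that
$$F_0\,dZ-(1-M^{-15})\,\Gamma_*(\mathbf 1_{\mathcal O}F_0\,dZ)\tag{4.4}$$
is a nonnegative measure.

Draw $Z_0$ with law $F_0$, and toss an independent coin with success probability $1-M^{-15}$. If $Z_0\in\mathcal O$ and the toss succeeds, set $Z_0'=\Gamma(Z_0)$. Otherwise draw $Z_0'$ from the normalization of (4.4).

Then $Z_0'$ has law $F_0$. By Lemma 3.2, the second case has probability at most $3M^{-15}$. In the first case (4.2) gives the required bound. $\square$

**Remark 4.3.** The construction is explicit. If the perturbation depends measurably on a parameter, so does the coupling.

# Part III. The case of steep potentials

## 5. Two-particle interactions and tails

The force in (1.1) is of order $s$ during a collision. We show that the flow over one time step is nevertheless a small perturbation in the sense of Section 4.

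**Proposition 5.1.** *Let $s\ge M^{C}$ with $C$ large, and let $Z\in\mathcal G$. Then*
$$\|\Psi_h^s-\Psi_h\|_{C^1(B(Z,\rho))}\le M^C/s.$$
*Along the smooth orbits issued from this ball, $|V|\le3W$ during the step. If the hard-sphere step from $Z$ contains no collision, $V$ varies by at most $1/s$.*

In this section, two functions are called *near* if they differ by at most $M^C/s$ in $C^1$. Nearness to a tame function is preserved by sums, products and compositions of bounded quantities. It is also preserved when solving a scalar equation whose derivative in the unknown is at least $M^{-C}$.

### 5.1. Reduced motion

Suppose that the step contains a collision. We first keep only the potential $\varphi_s$ between the two colliding particles. Their centre of mass moves freely, and
$$\dot y=w,\qquad\dot w=-2\nabla\varphi_s(y).$$

Write $G(r)=g(r/\varepsilon)$. The following quantities are conserved:
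$$\mathcal E=|w|^2+4\varphi_s,\qquad L=w\otimes y-y\otimes w,\qquad\ell^2=r^2(|w|^2-p^2).$$
With $e(r)=\mathcal E-\ell^2/r^2$, we have
$$p^2=e(r)-4e^{-sG(r)},\qquad\dot\omega=\frac{L\omega}{r^2},\qquad w=p\,\omega+\frac{L\omega}r.\tag{5.1}$$

Initially $r_0\ge\varepsilon+\gamma/2$ and $p_0\le-\theta/2$. In particular $\mathcal E$ is near $|w_0|^2$, and $e(r_0)\ge\theta^2/4$. On the interval $I=[\varepsilon-20Wh,\varepsilon+20Wh]$ we have $0\le e'\le CM^7$. By the choice of $h$, it follows that $e\ge\theta^2/8$ on $I$.

We regularize the turning point by introducing a variable $\vartheta$ through
$$p=\sqrt{e(r)}\,\tanh(s\vartheta/2).$$
The first identity in (5.1) then reads
$$G_s(r)=\lambda_s(\vartheta),\qquad G_s:=G+\frac1s\log\frac e4,\qquad\lambda_s(\vartheta):=\frac2s\log\cosh\frac{s\vartheta}2.\tag{5.2}$$
The function $G_s$ is increasing on $I$. It differs from $G$ by at most $M^C/s$ in $C^3$, as a function of $(r,\mathcal E,\ell^2)$. Since $\lambda_s\ge0$, the distance $r$ stays above $\varepsilon-M^C/s$. Since $|p|\le 3W$, it remains in $I$.

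Differentiating (5.2) in time gives
$$\dot\vartheta=G_s'(r)\sqrt{e(r)}.$$
This holds wherever $p\ne0$, and hence everywhere, because $\dot p>0$.

Let $R_s$ be the inverse of $G_s$, and put $a_s=(G_s'\sqrt e)^{-1}\circ R_s$. The state at time $h$ is determined by the equations
$$\lambda_s(\vartheta_0)=G_s(r_0),\quad\vartheta_0<0,\qquad\int_{\vartheta_0}^{\vartheta_1}a_s(\lambda_s(\vartheta))\,d\vartheta=h,\tag{5.3}$$
and by the formulas
$$r_1=R_s(\lambda_s(\vartheta_1)),\qquad p_1=\sqrt{e(r_1)}\tanh\frac{s\vartheta_1}2,\qquad
\omega_1=\exp\Big(L\int_{\vartheta_0}^{\vartheta_1}\frac{a_s}{R_s^2}(\lambda_s(\vartheta))\,d\vartheta\Big)\omega_0.\tag{5.4}$$

The hard-sphere motion satisfies the same equations after the replacements
$$\mathcal E\to|w_0|^2,\qquad G_s\to G,\qquad\lambda_s(\vartheta)\to|\vartheta|,\qquad\tanh(s\vartheta/2)\to\operatorname{sign}\vartheta.$$
For that motion $-\vartheta_0$ and $\vartheta_1$ are at least $G(\varepsilon+\gamma/2)\ge M^{-C}$, and all the functions in (5.3)–(5.4) are tame. We compare the two systems using three facts.

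- The functions $R_s$ and $a_s$ are near their hard-sphere counterparts, jointly in their argument and in $(\mathcal E,\ell^2)$. Moreover $a_s\ge M^{-C}$.
- For every $\vartheta$, we have $0\le|\vartheta|-\lambda_s(\vartheta)\le2/s$.
- On $|\vartheta|\ge M^{-C}$, the functions $\lambda_s$ and $\tanh(s\vartheta/2)$ are near $|\vartheta|$ and $\operatorname{sign}\vartheta$.

Differentiating the integrals in (5.3)–(5.4) with respect to the endpoints or the parameters never differentiates $\lambda_s$. These integrals are therefore near their counterparts. We deduce successively that $\vartheta_0$, $\vartheta_1$ and $(r_1,p_1,\omega_1)$ are near theirs.

By (5.1), the two-particle flow at time $h$ is near the hard-sphere flow. We also record that
$$\int_0^h\varphi_s(y(t))\,dt=\int_{\vartheta_0}^{\vartheta_1}\frac{e\,a_s}{4\cosh^2(s\vartheta/2)}\,d\vartheta\le\frac{M^C}s.\tag{5.5}$$

### 5.2. The remaining interactions

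Let $X^{\rm ref}(t)$ be the reference motion in which the colliding pair, if there is one, interacts through $\varphi_s$, and all other particles are free. Its velocity is bounded by $W+1$. All pairs other than the colliding one stay at distance at least $\varepsilon+\gamma/2$.

We work within distance $s^{-2}$ of $X^{\rm ref}(t)$. There, Assumption 1.1 gives the following bounds.

- The full force differs from the reference force by at most $\beta:=e^{-s/M^C}$ in $C^1$.
- The derivative of the reference force is at most $m(t):=C(s/\varepsilon)^2\varphi_s(y(t))$. We take $m=0$ if there is no collision.
- The second derivative of the reference force is at most $M^Cs^3$.

By (5.5), $\int_0^hm\le M^Cs$. In the norm $\sqrt s\,|\xi|+|\eta|$, the amplification factor in Gronwall's lemma is therefore at most
$$\exp\int_0^h\Big(\sqrt s+\frac{m(t)}{\sqrt s}\Big)dt\le e^{M^C\sqrt s}.$$

The full and reference trajectories thus differ by at most $\beta e^{M^C\sqrt s}$. For $s$ larger than a sufficiently high power of $M$, this is much smaller than $s^{-2}$. By continuity, the full trajectory never leaves the region considered.

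Along the two trajectories, the derivatives of the forces differ by at most $\beta+M^Cs^3\beta e^{M^C\sqrt s}$. A second application of Gronwall's lemma shows that the differentials of the two flows differ by at most $\beta e^{M^C\sqrt s}\le1/s$, with a larger $C$. Together with Section 5.1, this proves Proposition 5.1. $\square$

# Part IV. Proofs of the theorems

## 6. Convergence of the smooth dynamics: proof of Theorem 1

By Proposition 5.1, the maps $\Psi'_k=\Psi^s_h$ form a $\sigma$-perturbation with $\sigma=M^C/s$. For $s$ larger than a sufficiently high power of $M$, Proposition 4.2 gives a coupling such that, with probability at least $1-M^{-14}$,
$$Z_0\in\mathcal O,\qquad\max_{k\le n}\big|\Psi^s_{kh}Z_0'-\Psi_{kh}Z_0\big|\le\min(\rho/2,\delta/2).$$

On this event both velocities are bounded by $3W$. Hence, for all $t\le T$,
$$|X'(t)-X(t)|\le\delta/2+6Wh\le\delta.$$
During a step without collision we also have
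$$|V'(t)-V(t)|\le\delta/2+1/s\le\delta.$$

A step with a collision starts from a configuration containing a close pair. By Lemma 3.2, the expected total duration of such steps is at most $TM^bWh\le M^{-15}$. By Markov's inequality, this duration exceeds $\delta$ with probability at most $M^{-14}$.

Since $2M^{-14}\le\delta$, Theorem 1 is proved. $\square$

## 7. Irreversibility: proof of Theorem 2

Coarse-graining at time $t_1$ amounts to a small random kick. We show that this kick cannot be detected at time $t_2$ on a slightly coarser grid.

Let $q=M^C$, with $C$ to be chosen large. Fix $j\le M$, and write $r=q^{-j}$ and $r'=q^{-j-1}$. Define
$$Y=\Psi_{t_2-t_1}\big(\Psi_{t_1}Z_0'+r'U\big),$$
where $Z'_0$ has law $F_0$, and $U$ is independent of $Z_0'$ and uniform on $[0,1]^{2dN}$. The extended flow preserves the Lebesgue measure. By (1.4),
$$S_{r'}(t_1)=\mathsf h(Y)\le S_r(Y).\tag{7.1}$$

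### 7.1. Shadowing the kick

Fix the value of $U$. Set $\Psi'_k=\Psi_h(\,\cdot+r'U)$ for $k=t_1/h$, and $\Psi'_k=\Psi_h$ for the other values of $k$. Since $\Psi_h$ is tame on the balls of radius $2\rho$, this is a $\sigma$-perturbation with $\sigma\le M^{C'}r'$, where $C'$ does not depend on $q$. Its orbit from $Z_0'$ is at $Y$ at time $t_2$.

We apply Proposition 4.2, and integrate over $U$ using Remark 4.3. If $C$ is large, we obtain a coupling of $Y$ with a configuration $Z$, distributed as $\Psi_{t_2}Z_0$, such that
$$\mathbf P\big(|Y-Z|>M^{-20}r\big)\le M^{-14}.\tag{7.2}$$

### 7.2. Continuity of the entropy

Translate the grid of side $r$ by an independent uniform vector $\alpha$. Let $[Y]$ and $[Z]$ be the labels of the cells containing $Y$ and $Z$, and let $B$ be the event that they differ. By (7.2),
$$\pi:=\mathbf P(B)\le M^{-14}+2dNM^{-20}\le2M^{-14}.$$

Denote by $H$ the discrete entropy. Then
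$$\begin{aligned}S_r(Y)-S_r(Z)&=H([Y]\mid\alpha)-H([Z]\mid\alpha)\\&\le H([Y]\mid[Z],\alpha)\\&\le H(\mathbf 1_B)+\pi H([Y]\mid B,\alpha).\end{aligned}$$

By (1.3) and conservation of energy, the velocity of $Y$ has second moment at most $M^{C'}$. Conditionally on $B$, this moment is at most $M^{C'}/\pi$. An integer-valued variable with second moment $\Sigma$ has entropy at most $C'+\log(1+\Sigma)$. Applying this to each velocity coordinate of $[Y]$, and counting the position cells, we find
$$H([Y]\mid B,\alpha)\le C'N\big(\log(1/r)+\log M+\log(1/\pi)\big).$$

Since $N\le M$ and $\log(1/r)\le CM\log M$, we get
$$S_r(Y)-S_r(Z)\le M^{-10}\le\delta.$$
Together with (7.1), this proves (2.1).

### 7.3. Averaging over the cell size

Averaging (2.1) over $1\le j\le J$ gives
$$\mathbf S(t_2)\ge\mathbf S(t_1)-\delta-\frac{S_{r_1}(t_1)-S_{r_{J+1}}(t_1)}J.$$

By (1.4) and Liouville's theorem,
$$S_{r_{J+1}}(t_1)\ge-\int F_0\log F_0.$$
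Gaussians maximize entropy at given variance, so
$$S_{r_1}(t_1)\le\frac{dN}2\log\big(2\pi e(\Theta+r_1^2)\big).$$

Finally, the bound $f^{(1)}(0)\le K$ implies $\Theta\ge cK^{-2/d}$. Hence $\frac{dN}2\log(1+r_1^2/\Theta)\le1$. The numerator above is thus at most $\Delta$, and (2.2) follows. $\square$

## 8. Concluding remarks

### 8.1. On the admissibility constant

The bound (1.3) enters through Lemma 3.2, to exclude collisions which are almost grazing or almost simultaneous, and otherwise only through elementary moment bounds. For macroscopic states out of equilibrium we know it at all times only with $K=e^{CN}$.

For such states, Theorem 1 therefore requires exponentially steep potentials, and Theorem 2 exponentially small cells. In particular Theorem 2 does not imply that Boltzmann's one-particle entropy increases, and it gives no rate of approach to equilibrium.

Any bound on the four-particle marginal by a power of $N$, of the form (1.3) and on a polynomially long time interval, would make the steepness and the cell sizes in (2.1) polynomial. We do not know how to prove such a bound.

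### 8.2. Potentials of fixed steepness

The constants in Theorem 1 depend polynomially on $N$, so the theorem says nothing about fixed $s$ as $N\to\infty$. For a fixed potential the quadratic form of Lemma 3.3 need not be monotone, and the two-point problem may degenerate. We circumvent this by inverting the linearized operator only along the hard-sphere orbit. A substitute for Lemma 4.1 along the smooth orbit, valid with high probability, would be needed to go further.
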